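\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^d_L}
\newcommand{\bP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\sd}{\mathsf d}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\epi}{epi}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[A short proof of the mountain pass theorem]{A short proof of the mountain pass theorem in the space of probability measures}
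\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Free energy barrier, geodesic convexity, McKean--Vlasov equation, Moreau--Yosida envelope, mountain pass theorem, Wasserstein space.}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the mountain pass theorem of Gvalani and Schlichting for lower semicontinuous, $\lambda$-geodesically convex functionals on the Wasserstein space $\cP_2(M)$ over a complete Riemannian manifold. One application of the convexity inequality shows that an explicit closed set separates the two endpoints. The critical point is then found by minimising the functional over this set. No deformation of curves and no earlier minimax theorem is used. For the McKean--Vlasov free energy on the torus, the same set gives the exponential bound on the transition probability of the particle system, without an error term in the radius of the target ball.
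\end{abstract}

\maketitle

\section{Introduction}

The mean-field limits of many reversible particle systems are gradient flows of a free energy with respect to the $2$-Wasserstein distance (cf.~\cite{AGS08}). When this energy has several wells, the height of the barrier between them governs how rarely a large system passes from one to another. It is then natural to ask whether this height is the energy of a stationary state.

The model case is a particle in a coercive potential $V\in C^2(\R^d)$ with two wells, perturbed by a small noise. Let $c$ be the lowest height at which a curve can pass between the wells. By Freidlin--Wentzell theory~\cite{FW12}, $c$ determines the exponential cost of a transition, and by the mountain pass theorem~\cite{AR73} it is a critical value of $V$. The usual proof of the second fact pushes a nearly optimal curve downhill. If $D^2V\ge-2\kappa$, there is another way. Consider the points $x$ for which the downward paraboloid with apex $(x,c)$ lies below the graph of $V$:
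\[
R=\bigl\{x\in\R^d:\ V(y)\ge c-\kappa|x-y|^2\ \text{ for all } y\in\R^d\bigr\}.
\]
We will see that every curve between the wells crosses $R$. Hence the minimum of $V$ over the closed set $R$ equals $c$. At a minimiser, the paraboloid touches the graph at its apex, so $\nabla V$ vanishes there.

This argument refers only to distances, and it needs no continuity of the energy. It is therefore suited to functionals such as the McKean--Vlasov free energy on the torus $\T$ of side length $L$,
\begin{equation}\label{eq:I}
I(m)=\beta^{-1}\int\log\Bigl(\frac{\mathrm dm}{\mathrm dx}\Bigr)\dd m+\frac12\iint W(x-y)\dd m(x)\dd m(y),
\end{equation}
where $\beta>0$, $W\in C^2(\T)$ is even, and $I(m)=+\infty$ if $m$ has no density. We use it to prove the following result of Gvalani and Schlichting~\cite[Theorem 1.1]{GS20}. The terminology is recalled in Sections~\ref{s:slopes} and~\ref{s:convex}.

\begin{thm}\label{thm:main}
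Let $M$ be a smooth, connected, complete Riemannian manifold, and let $I:\cP_2(M)\to\R\cup\{+\infty\}$ be proper, lower semicontinuous (l.s.c.) and $\lambda$-geodesically convex for some $\lambda\in\R$. Given $\mu,\nu\in D(I)$, let $\Gamma$ be the set of $W_2$-continuous curves $\gamma:[0,1]\to\cP_2(M)$ from $\mu$ to $\nu$, and put
\begin{equation}\label{eq:c}
c=\inf_{\gamma\in\Gamma}\ \sup_{t\in[0,1]}I(\gamma(t)).
\end{equation}
If $c>\max\{I(\mu),I(\nu)\}$ and $I$ satisfies the weak metric Palais--Smale condition $\mathrm{(MPS)}$, then there is $\eta\in\cP_2(M)$ with
\[
I(\eta)=c\qquad\text{and}\qquad|\partial I|(\eta)=|dI|(\eta)=0.
\]
\end{thm}

The proof in~\cite{GS20} passes to the epigraph of $I$, following Degiovanni and Marzocchi~\cite{DM94}. It excludes critical points above the graph, shows that the slopes $|dI|$ and $|\partial I|$ coincide, and checks that the epigraph is path-connected and has the same minimax value. It then invokes Katriel's mountain pass theorem for continuous functions on metric spaces~\cite{Kat94}, which rests in turn on patching local descent maps into deformations of curves.

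The proof below needs none of these steps. It consists of a connectedness argument (Lemma~\ref{lem:ridge}) and one application of Ekeland's principle. The weak slope appears only because it appears in the statement, and we need only the immediate inequality $|dI|\le|\partial I|$. The only results quoted without proof are that $\cP_2(M)$ is complete and geodesic.

For the free energy~\eqref{eq:I} we recover~\cite[Theorem 1.2]{GS20}.

\begin{thm}\label{thm:mv}
Let $\mu\in\cP(\T)$ be a strict local minimiser of~\eqref{eq:I}, let $\nu\ne\mu$ satisfy $I(\nu)\le I(\mu)$, and define $c$ by~\eqref{eq:c}. Then $c>I(\mu)$, and there is $\mu^*\in\cP(\T)\setminus\{\mu,\nu\}$ with $I(\mu^*)=c$ and $|\partial I|(\mu^*)=|dI|(\mu^*)=0$.
\end{thm}

The separating set also controls the associated particle system
\begin{equation}\label{eq:sde}
\mathrm dX^i_t=-\frac1N\sum_{j=1}^N\nabla W(X^i_t-X^j_t)\dd t+\sqrt{2\beta^{-1}}\dd B^i_t,\qquad \mu^N_t=\frac1N\sum_{i=1}^N\delta_{X^i_t},
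\end{equation}
where $B^1,\dots,B^N$ are independent Brownian motions. Below, $\|D^2W\|_\infty$ is the supremum of the operator norm of the Hessian.

\begin{thm}\label{thm:escape}
In the setting of Theorem~\ref{thm:mv}, start~\eqref{eq:sde} from deterministic positions with $W_2(\mu^N_0,\mu)\to0$. If $T,\eps>0$ and $\frac12\|D^2W\|_\infty\,\eps^2<c-I(\nu)$, then
\[
\limsup_{N\to\infty}\frac1N\log\bP\Bigl(\min_{t\in[0,T]}W_2(\mu^N_t,\nu)\le\eps\Bigr)\le-\beta\bigl(I(\mu^*)-I(\mu)\bigr).
\]
\end{thm}

\begin{rem}
In~\cite[Theorem 1.4]{GS20}, $\mu$ and $\nu$ are the uniform and the clustered minimiser at a discontinuous phase transition (cf.~\cite{CGPS20}). The bound is derived there from the large deviations principle of Dawson and G\"artner~\cite{DG87}, with a loss $O(\eps^2)$ in the exponent. Theorem~\ref{thm:escape} has no such loss. The factor $\beta$ is not written in~\cite{GS20}, but it is dictated by scaling: replacing $(W,\beta)$ by $(aW,\beta/a)$ multiplies $I$ by $a$ and changes only the time scale of~\eqref{eq:sde}. For sharp results on exponentially long time intervals, on the circle and under further hypotheses, see Banerjee~\cite{Ban26}.
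\end{rem}

\begin{rem}
Several ingredients of the argument are classical. Ghoussoub and Preiss~\cite{GP89} locate critical points on a given closed separating set. Like Aubin and Ekeland~\cite{AE84}, they apply Ekeland's principle in the space of curves. Szulkin~\cite{Szu86} proved minimax theorems for $C^1$ perturbations of convex l.s.c.\ functionals on Banach spaces. For the description of mountain passes through components of sublevel sets, see for instance~\cite{LP11}. Our set $R$ is a superlevel set of the Moreau--Yosida envelope, whose relation to slopes and to Ekeland's principle is treated in~\cite[Section 3.1]{AGS08} and~\cite[Section 2.2]{MS20}. Joining nearby points by geodesics, at a quadratic cost in energy, is already a step of the proof in~\cite{GS20}. What we have not found in the literature is the observation that this particular set separates the endpoints, which reduces the theorem to a minimisation problem.
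\end{rem}

\subsection*{Outline}
Section~\ref{s:slopes} recalls the two notions of slope and Ekeland's principle. Section~\ref{s:convex} records what we use about $\cP_2(M)$. Theorem~\ref{thm:main} is proved in Section~\ref{s:mp}. Section~\ref{s:mv}, on which that proof does not depend, contains the proofs of Theorems~\ref{thm:mv} and~\ref{thm:escape}.

\section{Slopes and critical points in metric spaces}\label{s:slopes}

Let $(\cX,\sd)$ be a complete metric space, let $I:\cX\to\R\cup\{+\infty\}$ be l.s.c., and write $D(I)=\{I<+\infty\}$. The definitions are those used in~\cite{GS20}.

\begin{defn}[Metric slope]
For $x\in D(I)$, set
\[
|\partial I|(x)=\limsup_{y\to x}\frac{(I(x)-I(y))_+}{\sd(x,y)},
\]
with the value $0$ if $x$ is isolated.
\end{defn}

\begin{defn}[Weak metric slope~\cite{Kat94,DM94}]
Equip $\epi(I)=\{(y,\xi):I(y)\le\xi\}$ with the metric $\sd_{\epi}=(\sd^2+|\cdot|^2)^{1/2}$, and let $\cG_I(y,\xi)=\xi$. Given $\delta>0$, a point $p\in\epi(I)$ is \emph{$\delta$-regular} if there are a neighbourhood $O$ of $p$, a number $\alpha>0$ and a continuous map $\psi:O\times[0,\alpha]\to\epi(I)$ such that
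\[
\sd_{\epi}(\psi(q,t),q)\le t\quad\text{and}\quad\cG_I(q)-\cG_I(\psi(q,t))\ge\delta t\qquad\text{on }O\times[0,\alpha].
\]
For $x\in D(I)$, let $s\in[0,1]$ be the supremum of the $\delta$ for which $(x,I(x))$ is $\delta$-regular, with $s=0$ if there are none. Then $|dI|(x)=s/\sqrt{1-s^2}\in[0,+\infty]$.
\end{defn}

\begin{assumption}[MPS]
Every sequence $(y_n)$ in $D(I)$ such that $I(y_n)$ converges in $\R$ and $|dI|(y_n)\to0$ has a convergent subsequence.
\end{assumption}

The next two lemmas are standard. We include their proofs for completeness.

\begin{lem}\label{lem:slopes}
For every $x\in D(I)$ we have $|dI|(x)\le|\partial I|(x)$.
\end{lem}

\begin{proof}
Suppose that $p=(x,I(x))$ is $\delta$-regular, and write $\psi(p,t)=(y_t,\xi_t)$ for $0<t\le\alpha$. Then $I(x)-I(y_t)\ge I(x)-\xi_t\ge\delta t$. Hence $y_t\ne x$ and $\sd(x,y_t)^2\le(1-\delta^2)t^2$. In particular $\delta<1$, and letting $t\to0$ gives $|\partial I|(x)\ge\delta/\sqrt{1-\delta^2}$. Now take the supremum over $\delta$.
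\end{proof}

\begin{lem}[Ekeland's principle~\cite{Eke74}]\label{lem:ekeland}
Let $c\in\R$ and $\eps>0$. Let $J:\cX\to[c,+\infty]$ be l.s.c., and suppose that $J(x)\le c+\eps^2$. Then there is $y\in\cX$ with
\[
J(y)\le J(x),\qquad\sd(x,y)\le\eps,\qquad J(y)-J(z)\le\eps\,\sd(y,z)\quad\text{for all }z\in\cX.
\]
\end{lem}

\begin{proof}
For $u\in D(J)$, the set $S(u)=\{z:J(z)+\eps\,\sd(u,z)\le J(u)\}$ is closed and contains $u$, and $S(z)\subset S(u)$ for $z\in S(u)$. Let $u_0=x$, and choose $u_{j+1}\in S(u_j)$ with $J(u_{j+1})\le\inf_{S(u_j)}J+2^{-j}$. Every $z\in S(u_{j+1})$ then satisfies $\eps\,\sd(u_{j+1},z)\le2^{-j}$. By completeness, the nested sets $S(u_j)$ intersect in a single point $y$. The first two claims follow from $y\in S(x)$, and the third from $S(y)=\{y\}$.
\end{proof}

\section{Geodesic convexity in $\cP_2(M)$}\label{s:convex}

Let $M$ be as in Theorem~\ref{thm:main}. We write $\cP_2(M)$ for the Borel probability measures on $M$ with finite second moment, and $W_2$ for the $2$-Wasserstein distance. The space $(\cP_2(M),W_2)$ is complete~\cite[Theorem 6.18]{Vil09}. Any two of its points are joined by a constant speed minimising geodesic $\sigma:[0,1]\to\cP_2(M)$~\cite[Corollary 7.22]{Vil09}.

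\begin{defn}
A functional $I$ on $\cP_2(M)$ is \emph{$\lambda$-geodesically convex} if every such geodesic with endpoints $y_0,y_1\in D(I)$ satisfies
\[
I(\sigma(t))\le(1-t)I(y_0)+tI(y_1)-\frac\lambda2\,t(1-t)W_2^2(y_0,y_1)\qquad\text{for all }t\in[0,1].
\]
\end{defn}

Such a functional has the following weaker property, with $\cX=\cP_2(M)$, $\sd=W_2$ and $\kappa=|\lambda|/2$. This property is all that we use.

\begin{assumption}\label{ass:convex}
There is $\kappa\ge0$ such that any $y_0,y_1\in D(I)$ are joined by some continuous curve $\sigma:[0,1]\to\cX$ with
\begin{equation}\label{eq:convex}
I(\sigma(t))\le(1-t)I(y_0)+tI(y_1)+\kappa\,t(1-t)\,\sd(y_0,y_1)^2\qquad\text{for all }t\in[0,1].
\end{equation}
\end{assumption}

\section{The mountain pass theorem}\label{s:mp}

In this section $(\cX,\sd)$ is a complete metric space, and $I$ is l.s.c.\ and satisfies Assumption~\ref{ass:convex}. We fix $\mu,\nu\in D(I)$, define $c$ by~\eqref{eq:c} using continuous curves in $\cX$, and assume that $c>\max\{I(\mu),I(\nu)\}$. By~\eqref{eq:convex}, $c$ is finite.

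\begin{defn}[Ridge]
The \emph{ridge} is the set
\begin{equation}\label{eq:ridge}
R=\bigl\{x\in\cX:\ I(y)+\kappa\,\sd(x,y)^2\ge c\ \text{ for all }y\in\cX\bigr\}.
\end{equation}
Its complement is the union, over $y\in\cX$, of the open sets
\[
B_y=\bigl\{x\in\cX:\ I(y)+\kappa\,\sd(x,y)^2<c\bigr\}.
\]
In particular $R$ is closed. Note also that $\mu\in B_\mu$ and $\nu\in B_\nu$.
\end{defn}

\begin{lem}\label{lem:ridge}
Every continuous curve from a point of $B_\mu$ to a point of $B_\nu$ meets $R$.
\end{lem}

\begin{proof}
Let $A$ be the set of points that can be joined to $\mu$ by a continuous curve $\gamma$ with $\sup_tI(\gamma(t))<c$. Then $\mu\in A$, and $\nu\notin A$ by the definition of $c$.

Suppose that $x\in B_{y_0}\cap B_{y_1}$, so that $y_0,y_1\in D(I)$, and put $r_i=\sd(x,y_i)$. For $t\in[0,1]$,
\[
t(1-t)\,\sd(y_0,y_1)^2\le t(1-t)(r_0+r_1)^2\le(1-t)r_0^2+tr_1^2,
\]
since the last two expressions differ by $((1-t)r_0-tr_1)^2$. The curve in~\eqref{eq:convex} therefore satisfies
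\[
\sup_{t\in[0,1]}I(\sigma(t))\le\max\bigl\{I(y_0)+\kappa r_0^2,\ I(y_1)+\kappa r_1^2\bigr\}<c.
\]
By concatenation, $y_0\in A$ if and only if $y_1\in A$.

It follows that the open sets $\bigcup_{y\in A}B_y$ and $\bigcup_{y\notin A}B_y$ are disjoint. They cover $\cX\setminus R$, the first contains $B_\mu$, and the second contains $B_\nu$. So no connected subset of $\cX\setminus R$ meets both $B_\mu$ and $B_\nu$.
\end{proof}

\begin{prop}\label{prop:mp}
If $I$ satisfies $\mathrm{(MPS)}$, there is $\eta\in R$ with $I(\eta)=c$ and $|\partial I|(\eta)=|dI|(\eta)=0$.
\end{prop}

\begin{proof}
For each $n\ge1$, some curve from $\mu$ to $\nu$ stays in $\{I\le c+n^{-2}\}$. By Lemma~\ref{lem:ridge} it contains a point $x_n\in R$. The l.s.c.\ functional $J_n=I+\kappa\,\sd(x_n,\cdot)^2$ satisfies $J_n\ge c$, because $x_n\in R$, and $J_n(x_n)\le c+n^{-2}$. Lemma~\ref{lem:ekeland} with $\eps=1/n$ gives a point $y_n$ such that
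\[
\sd(x_n,y_n)\le\frac1n,\qquad c-\frac{\kappa}{n^2}\le I(y_n)\le c+\frac1{n^2},
\]
and such that, for all $z\in\cX$,
\begin{align*}
I(y_n)-I(z)&\le\frac1n\,\sd(y_n,z)+\kappa\bigl(\sd(x_n,z)^2-\sd(x_n,y_n)^2\bigr)\\
&\le\frac{1+2\kappa}{n}\,\sd(y_n,z)+\kappa\,\sd(y_n,z)^2.
\end{align*}
Thus $I(y_n)\to c$ and, by Lemma~\ref{lem:slopes}, $|dI|(y_n)\le|\partial I|(y_n)\le(1+2\kappa)/n$. By (MPS), a subsequence of $(y_n)$ converges to some $\eta$, and so does the corresponding subsequence of $(x_n)$.

Since $I$ is l.s.c., $I(\eta)\le c$. Since $R$ is closed, $\eta\in R$, that is,
\[
I(y)\ge c-\kappa\,\sd(\eta,y)^2\qquad\text{for all }y\in\cX.
\]
The choice $y=\eta$ gives $I(\eta)=c$. The same inequality now reads $I(\eta)-I(y)\le\kappa\,\sd(\eta,y)^2$, so $|\partial I|(\eta)=0$. Finally, $|dI|(\eta)=0$ by Lemma~\ref{lem:slopes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{s:convex}, Proposition~\ref{prop:mp} applies with $\cX=\cP_2(M)$, $\sd=W_2$ and $\kappa=|\lambda|/2$.
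\end{proof}

\begin{rem}
Ekeland's principle serves only to extract a convergent subsequence of $(x_n)$. If the sublevel sets of $I$ are compact, as they are when $M$ is compact, it can be omitted. The proof then reduces to Lemma~\ref{lem:ridge} and the direct method: $I$ attains its minimum over $R$, this minimum is $c$, and every minimiser is a critical point.
\end{rem}

\section{Consequences for the McKean--Vlasov model}\label{s:mv}

From now on $\cX=\cP(\T)$, which is compact for $W_2$, and $I$ is the free energy~\eqref{eq:I}. The entropy is l.s.c.\ and the interaction term is continuous, so $I$ is l.s.c.

We first check Assumption~\ref{ass:convex}. Two measures $m_0,m_1\in D(I)$ are joined by the displacement interpolation $\sigma(t)=(\mathrm{id}+tv)_\#m_0$, where $\int|v|^2\dd m_0=W_2^2(m_0,m_1)$~\cite{McC01}. The entropy is convex along $\sigma$, because the torus has nonnegative Ricci curvature~\cite[Theorem 6.2]{CMS01}. The second derivative in $t$ of the interaction term is at least
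\[
-\frac12\|D^2W\|_\infty\iint|v(x)-v(y)|^2\dd m_0(x)\dd m_0(y)\ge-\|D^2W\|_\infty W_2^2(m_0,m_1).
\]
Hence~\eqref{eq:convex} holds with $\kappa=\frac12\|D^2W\|_\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:mv}]
Choose $0<r<W_2(\mu,\nu)$ so small that $I>I(\mu)$ on the sphere of radius $r$ about $\mu$. The sphere is compact and $I$ is l.s.c., so the minimum of $I$ over it exceeds $I(\mu)$. Every curve from $\mu$ to $\nu$ crosses the sphere, whence $c>I(\mu)\ge I(\nu)$. Compactness also gives (MPS). Proposition~\ref{prop:mp} now yields $\mu^*$, which differs from $\mu$ and $\nu$ because its energy is larger.
\end{proof}

We turn to the particle system. By Lemma~\ref{lem:ridge}, it suffices to estimate the probability that $\mu^N$ hits $R$. Empirical measures have infinite entropy, so we apply It\^o's formula to a mollified free energy. Budhiraja and Sullivan~\cite{BS26} use this device for a different large deviations problem.

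For $\delta\in(0,1]$, let $k=k_\delta$ be the density on $\T$ of $\sqrt\delta Z$, where $Z$ is a standard Gaussian vector in $\R^d$. For $\mathbf x=(x_1,\dots,x_N)\in(\T)^N$, set
\[
m=\frac1N\sum_{i=1}^N\delta_{x_i},\qquad b=\nabla W\star m,\qquad u(\mathbf x)=\exp\bigl(N\beta\,I(k\star m)\bigr).
\]
The function $u$ is smooth, and the generator of~\eqref{eq:sde} is $\cL=\sum_i\bigl(\beta^{-1}\Delta_{x_i}-b(x_i)\cdot\nabla_{x_i}\bigr)$.

\begin{lem}\label{lem:lyapunov}
There are constants $C_\delta,\omega_\delta\ge0$, independent of $N$ and $\mathbf x$, such that $\omega_\delta\to0$ as $\delta\to0$ and $\cL u\le(N\omega_\delta+C_\delta)\,u$.
\end{lem}

\begin{proof}
Put $\rho=k\star m$, $\bar b=k\star b$ and $g=\beta^{-1}\nabla\log\rho+\bar b$. Differentiation gives
\[
\nabla_{x_i}\log u=\beta\,(k\star g)(x_i),\qquad\Delta_{x_i}\log u=\beta\,\nabla\cdot(k\star g)(x_i)+O_\delta(1/N).
\]
The error term comes from the dependence of $g$ on $x_i$, and it is uniform in $\mathbf x$ because $\rho\ge\min k>0$. Since $\nabla\rho=\beta(g-\bar b)\rho$, an integration by parts yields
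\[
\int\nabla\cdot(k\star g)\dd m=-\int\nabla\rho\cdot g\dd x=-\beta\int k\star\bigl(|g|^2-\bar b\cdot g\bigr)\dd m.
\]
Therefore $\cL u/u=N\beta\int h\dd m+O_\delta(1)$, where
\[
h=|k\star g|^2-k\star|g|^2+k\star(\bar b\cdot g)-b\cdot(k\star g).
\]
Let $Y=x+\sqrt\delta Z$, and write $\Var$ and $\Cov$ for the traces of the covariance matrices. By Young's inequality,
\begin{align*}
h(x)&=-\Var g(Y)+\Cov\bigl(\bar b(Y),g(Y)\bigr)+(k\star\bar b-b)(x)\cdot(k\star g)(x)\\
&\le\tfrac14\Var\bar b(Y)+\|k\star k\star\nabla W-\nabla W\|_\infty\,(k\star|g|)(x).
\end{align*}
Here $\Var\bar b(Y)\le d\,\delta\,\|D^2W\|_\infty^2$. Since $Z$ is centred and $D^2W$ is uniformly continuous, Taylor's formula gives $\|k\star k\star\nabla W-\nabla W\|_\infty=o(\sqrt\delta)$. Finally,
\[
\int k\star|g|\dd m=\int|g|\rho\dd x\le\beta^{-1}\|\nabla k\|_{L^1}+\|\nabla W\|_\infty=O(1/\sqrt\delta).
\]
So $\int h\dd m$ is bounded above, uniformly in $m$, by a quantity that vanishes as $\delta\to0$.
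\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:escape}]
The closed ball of radius $\eps$ about $\nu$ lies in $B_\nu$ by the choice of $\eps$, and $\mu^N_0\in B_\mu$ for large $N$. The process $\mu^N$ is continuous in $W_2$. By Lemma~\ref{lem:ridge}, the event in the theorem is therefore contained in $\{\tau\le T\}$, where $\tau$ is the time at which $\mu^N$ first hits the closed set $R$.

If $m\in R$, then~\eqref{eq:ridge} with $y=k\star m$ gives
\[
I(k\star m)\ge c-\kappa W_2^2(m,k\star m)\ge c-\kappa d\delta.
\]
By Lemma~\ref{lem:lyapunov}, $e^{-(N\omega_\delta+C_\delta)t}\,u(X^1_t,\dots,X^N_t)$ is a positive supermartingale. Stopping it at $\tau\wedge T$, we obtain
\[
\bP(\tau\le T)\le\exp\Bigl((N\omega_\delta+C_\delta)T+N\beta\bigl(I(k\star\mu^N_0)-c+\kappa d\delta\bigr)\Bigr).
\]
The densities $k\star\mu^N_0$ converge uniformly to $k\star\mu$, so
\[
\limsup_{N\to\infty}\frac1N\log\bP(\tau\le T)\le\omega_\delta T+\beta\bigl(I(k_\delta\star\mu)-c+\kappa d\delta\bigr).
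\]
Convolution does not increase the entropy, and the interaction term is continuous. Hence $\limsup_{\delta\to0}I(k_\delta\star\mu)\le I(\mu)$. Letting $\delta\to0$ and recalling that $c=I(\mu^*)$ completes the proof.
\end{proof}

\end{document}
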